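\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{\large\bf Darboux Transformation and Blow-up of Solitons for the
Hirota-Satsuma Coupled KdV System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The binary Darboux transformation of Hu and Liu for the Hirota-Satsuma
coupled KdV system is put in matrix form, with closed formulae for both
fields, and its $N$-soliton solutions are proved to be regular. The linear
system behind these Grammian solutions is then extended to all nearby
solutions of the Cauchy problem, with an error that is uniform in time. It
follows that every $N$-soliton is unstable: an open dense set of small,
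exponentially localized perturbations leads to blow-up in finite time. An
explicit bound for the lifespan is obtained.
\end{abstract}

\section{Introduction}
As a model for two interacting long waves, Hirota and Satsuma \cite{hs}
introduced the coupled KdV (HS-KdV) system
\begin{equation}\label{hs}
u_t=\tfrac12u_{xxx}+3uu_x-6vv_x,\qquad v_t=-v_{xxx}-3uv_x .
\end{equation}
Its basic solution is the soliton
\begin{equation}\label{one}
u=2m^2\sech^2 m(x-m^2t),\qquad v=\sqrt2\,m^2\sech m(x-m^2t).
\end{equation}
A Lax pair is due to Dodd and Fordy \cite{df}. Many further solutions of
(\ref{hs}) and of its generalizations have been found by bilinear methods
\cite{ta,wgz}.

Leble and Ustinov \cite{lu} gave a Darboux transformation (DT) of classical
type, and Hu and Liu \cite{hl} gave a binary one. DTs for a generalized system
and its reductions are studied in \cite{xlw}. The iteration in \cite{hl}
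expresses $u$ through a Grammian, but it yields only $v^2$ and does not tell
which solutions are regular. Singularities do occur. One family of Leble and
Ustinov has denominators of the form $\cosh+d\cos$ and has poles when $|d|>1$,
far from the soliton $d=0$ (see \cite{hkl}). Collapsing exact solutions are
also known for the Boussinesq equation \cite{bz}.

For the Cauchy problem, Yang and Zhang \cite{yz} proved that (\ref{hs}) is
locally well posed in $H^s\times H^s$ for $s>-3/4$, with an existence time
depending only on the norm of the data. Deiga \cite{de} treated unequal
regularities. The global results of these papers, like Angulo's stability
theorem for periodic waves \cite{an}, need the opposite sign of $vv_x$. For
(\ref{hs}) the conserved quantity $\int(u^2-2v^2)\,dx$ is indefinite, and as
far as we know the stability of (\ref{one}) has not been decided.

Our aim is to carry the Grammian construction beyond exact solutions and to
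settle this question. Each soliton in an $N$-soliton corresponds to a double
eigenvalue of the Lax operator, which a generic perturbation splits. We prove
that any such splitting makes the solution blow up, no later than
$(\varphi_*+o(1))/g$. Here $g$ measures the splitting and
$\varphi_*\approx0.718$. For instance, multiplying the initial value of
(\ref{one}) by $1+s$ causes blow-up for every small $s\ne0$. We use the bounded
wave functions of Beals and Coifman \cite{bc} and Zhou's idea of enclosing
spectral singularities in circles \cite{zh}. The reduction to finitely many
poles is in the spirit of the analysis of soliton regions in \cite{gt}.

Section 2 contains the matrix DT, and section 3 its regular solutions. In
section 4 we construct wave functions for data near an $N$-soliton. In section
5 we follow them in time, prove the blow-up theorem and work out the case of
one soliton. Some remarks close the paper.

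\section{DT in matrix form}
Put
\[
L_\pm=\partial^2+u\pm v,\qquad
B_\pm=2\partial^3+3u\partial+\tfrac32u_x\pm3v_x .
\]
The operators $L_{\pm,t}-B_\mp L_\pm+L_\pm B_\pm$ are the multiplications by
the sum and the difference of the residuals of the two equations (\ref{hs}).
We write the linear problem of \cite{df} for row vectors $\eta_1,\eta_2$ and a
constant square matrix $\Lambda$:
\begin{equation}\label{lin}
L_+\eta_1=-\eta_2\Lambda,\quad L_-\eta_2=\eta_1\Lambda,\quad
\eta_{1t}=B_+\eta_1,\quad \eta_{2t}=B_-\eta_2 .
\end{equation}
What follows is the usual vectorial binary DT (see \cite{ni}), with the
constraints required by (\ref{hs}).

If one of the rows $f,h$ evolves by $B_+$ and the other by $B_-$, there is a
potential $\Omega[f,h]$ with
\[
\Omega_x=f^\top h,\qquad
\Omega_t=2(f^\top h_{xx}-f_x^\top h_x+f_{xx}^\top h)+3uf^\top h .
\]
Let $(\phi_1,\phi_2)$ be a scalar solution of (\ref{lin}) with parameter
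$\lambda$. Take $M=\Omega[\eta_2,\eta_1]$, $\rho_1=\Omega[\eta_2,\phi_1]$ and
$\rho_2=\Omega[\eta_1,\phi_2]$. With $[f,h]=f^\top h_x-f_x^\top h$, we impose
\begin{align}
[\eta_1,\eta_1]&=\Lambda^\top M-M^\top\Lambda,&
[\eta_2,\eta_2]&=M\Lambda-\Lambda^\top M^\top,\label{c1}\\
[\eta_1,\phi_1]&=\Lambda^\top\rho_1-\lambda\rho_2,&
[\eta_2,\phi_2]&=\lambda\rho_1-\Lambda^\top\rho_2.\label{c2}
\end{align}
By (\ref{lin}) the two sides of each relation have the same derivatives, so
only the integration constants are restricted. Where $\det M\ne0$, let
\begin{gather*}
y=\eta_1M^{-1},\qquad w=\eta_2M^{-\top},\qquad
a=y\eta_2^\top=(\ln\det M)_x,\\
b_1=\eta_{1x}M^{-1}\eta_2^\top,\qquad b_2=\eta_1M^{-1}\eta_{2x}^\top,
\end{gather*}
and define
\begin{equation}\label{dt}
\hat u=u+2a_x,\quad \hat v=v+b_1-b_2,\quad
\hat\phi_1=\phi_1-y\rho_1,\quad\hat\phi_2=\phi_2-w\rho_2 .
\end{equation}
Note that $a_x=b_1+b_2-a^2$ and $y_x\eta_2^\top=b_1-a^2$. If $\phi_t=B_+\phi$
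and $\rho=\Omega[\eta_2,\phi]$, the Leibniz rule gives
\begin{align}
\hat L_+(\phi-y\rho)&=L_+\phi-(\hat L_+y)\rho-w[\eta_1,\phi],\label{i1}\\
(\partial_t-\hat B_+)(\phi-y\rho)&=-(y_t-\hat B_+y)\rho
+\bigl(B_+-\hat B_++6a_x\partial+(6b_1-3a^2)_x\bigr)\phi .\label{i2}
\end{align}
The last operator in (\ref{i2}) is zero by (\ref{dt}).

First take $\phi=\eta_1$ and $\rho=M$. The left sides vanish, and (\ref{c1})
gives $\hat L_+y=-w\Lambda^\top$ and $y_t=\hat B_+y$. Next take $\phi=\phi_1$
and $\rho=\rho_1$. Then (\ref{c2}) gives $\hat L_+\hat\phi_1=-\lambda\hat\phi_2$
and $\hat\phi_{1t}=\hat B_+\hat\phi_1$. The equations for $w$ and $\hat\phi_2$
follow on exchanging the indices $1,2$ and replacing $v,\Lambda,\lambda,M$ by
$-v,-\Lambda,-\lambda,M^\top$.

The function $\hat L_{+,t}-\hat B_-\hat L_++\hat L_+\hat B_+$ annihilates $y$,
so it vanishes where $\eta_1\neq0$. It also vanishes on any open set where
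$\eta_1=0$, since the fields are unchanged there. Hence it is zero, and the
same argument applies to $\hat L_-$. We have proved

\begin{proposition}\label{p1}
Let $(u,v)$ be a smooth solution of (\ref{hs}), and assume
(\ref{lin})--(\ref{c2}). Where $\det M\neq0$, the fields (\ref{dt}) solve
(\ref{hs}). The pairs $(\hat\phi_1,\hat\phi_2)$ and $(y,w)$ solve the new linear
problem with parameters $\lambda$ and $\Lambda^\top$.
\end{proposition}

Scalar $\Lambda$ gives the DT of \cite{hl}. For diagonal $\Lambda$ whose entries
have distinct squares, (\ref{c1}) fixes the off-diagonal constants in $M$. We
then recover the Grammian of \cite{hl}, now with a formula for $v$.

\section{Regular solutions from DT}
Take $v=0$, and let $u$ be a real, smooth, bounded solution of
$u_t=\frac12u_{xxx}+3uu_x$. For $0<\lambda_1<\dots<\lambda_N$, let $\zeta_n$ be
nonzero solutions of $\zeta_{xx}+u\zeta=i\lambda_n\zeta$, $\zeta_t=B_+\zeta$.
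Suppose that they decay exponentially as $x\to+\infty$, with two
$x$-derivatives and locally uniformly in $t$. With real constants $c_n\ne0$,
define real rows and matrices by
\begin{gather}
\eta_1+i\eta_2=(\zeta_1,i\zeta_1,\dots,\zeta_N,i\zeta_N),\qquad
\Lambda=\diag(\lambda_nI_2),\nonumber\\
M=C-\int_x^\infty\eta_2^\top\eta_1\,dx,\qquad C=\diag(c_nI_2).\label{M}
\end{gather}
Then (\ref{lin}) holds, and (\ref{c1}) holds because it does at $x=+\infty$.

Let $J$ be block diagonal with blocks
$\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$. Since
$\eta_1J=-\eta_2$,
\[
MJ=CJ+\int_x^\infty\eta_2^\top\eta_2\,dx .
\]
The first term is antisymmetric. The second is positive definite, because the
functions $\zeta_n,\bar\zeta_n$ belong to distinct eigenvalues of
$\partial^2+u$. So $M$ is invertible, and we obtain

\begin{proposition}\label{p2}
For every choice of the $c_n$, the solution given by (\ref{dt}) and (\ref{M})
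is real and smooth for all $x$ and $t$.
\end{proposition}

The {\em $N$-soliton} $(u_*,v_*)$ is the case
\begin{gather*}
u=0,\qquad \zeta_n=e^{-\theta(k_n)},\qquad \theta(k)=kx+2k^3t,\\
k_n=(1+i)\kappa_n,\qquad\lambda_n=2\kappa_n^2,\qquad 0<\kappa_1<\dots<\kappa_N .
\end{gather*}
For $N=1$, $m=2\kappa_1$ and $c_1=1/(2\sqrt2\,m)$ it is (\ref{one}). We now find
its spectral data at $t=0$.

Let $D$ be block diagonal with blocks
$\bigl(\begin{smallmatrix}\re\zeta_n&-\im\zeta_n\\
\im\zeta_n&\re\zeta_n\end{smallmatrix}\bigr)$. Then
$\eta_{1,2}(x)=\eta_{1,2}(0)D(x)$ and
\[
M=D^\top(E-G)D,\qquad E=\diag(c_ne^{2\kappa_nx}I_2),\qquad
G=\int_0^\infty\eta_2^\top\eta_1\,dx .
\]
As $-GJ$ is positive definite, $(E-G)^{-1}$ tends to $0$ at $+\infty$ and to
$-G^{-1}$ at $-\infty$. The rate is $e^{-2\kappa_1|x|}$, also for derivatives.
The functions $a,b_1,b_2$ are constant linear combinations of its entries.
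Hence $u_*$ decays at this rate, while $v_*$ tends to $0$ at $+\infty$ and to
a constant $v_-$ at $-\infty$.

At $-\infty$, the $n$th pair of entries of $y=\eta_1(0)(E-G)^{-1}D^{-\top}$ is a
combination of $e^{k_nx}$ and $e^{\bar k_nx}$, up to $o(e^{\kappa_nx})$, and
similarly for $w$. This combination is nonzero for some $n$, and it is
annihilated by $\partial^4-v_-^2+\lambda_n^2$. Since $k_n^4=-\lambda_n^2$, we
get $v_-=0$. Thus $u_*,v_*$ and their derivatives are $O(e^{-2\kappa_1|x|})$.

At $+\infty$ we use $(E-G)^{-1}D^{-\top}=(I-E^{-1}G)^{-1}DC^{-1}$. It shows that
the $n$th pair of $y+iw$ is $c_n^{-1}(\zeta_n,i\zeta_n)+o(|\zeta_n|)$. So for
each $d\in\mathbb C$ there is a real $L^2$ eigenfunction $\eta^d$, with
eigenvalue $\lambda_n$, such that $\eta^d_1+i\eta_2^d=(d+o(1))e^{-k_nx}$ at
$+\infty$. Integration of $(M^{-1})_x=-w^\top y$ gives $\int w^\top y=-C^{-1}$.
Therefore
\begin{equation}\label{form}
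\langle\eta^d,\eta^{d'}\rangle=-2c_n\re(d\bar d'),\qquad\text{where }\
\langle\eta,\tilde\eta\rangle=\int(\eta_1\tilde\eta_2+\eta_2\tilde\eta_1)\,dx .
\end{equation}

For scalar $\lambda=-ik^2$ put $\Phi=(\eta_1+i\eta_2,\eta_1-i\eta_2)^\top$. The
spatial problem becomes
\begin{equation}\label{Phi}
\Phi_{xx}+W\Phi=k^2\sigma_3\Phi,\qquad W=uI_2+v\sigma_1,
\end{equation}
where $\sigma_1,\sigma_3$ are Pauli matrices. We always write $\psi=2\eta_1$
for the sum of the components of $\Phi$. It satisfies
\begin{equation}\label{psi}
L_-L_+\psi=k^4\psi,\qquad\psi_t=B_+\psi .
\end{equation}
For $j\in\mathbb Z_4$ let $e_j=\sigma_1^j(1,0)^\top$. If $W\in L^1$ and $k\neq0$,
Levinson's theorem gives, at either end of the line, a basis of solutions
asymptotic to $e^{i^jkx}e_j$. In particular, for $\lambda=2\kappa^2>0$ the
solutions that are $L^2$ at one end form a plane and decay there like
$e^{-\kappa|x|}$. For the $N$-soliton and $\lambda=\lambda_n$, this plane is
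spanned by the $\eta^d$.

Apply Proposition \ref{p1} to $(\phi_1,\phi_2)=\frac12(1,-i)e^{\theta(k)}$,
taking for $\rho_1,\rho_2$ the sums of exponentials without constant term, so
that (\ref{c2}) holds. We obtain a solution $\Phi_*(k)$ of (\ref{Phi}), with
$\Phi_*(\bar k)=\overline{\Phi_*(k)}$ and at most simple poles at
$k_n,\bar k_n$. The vector $e^{-kx}\Phi_*$ is affine in $(E-G)^{-1}$, with
coefficients rational in $k$. Its limit at $-\infty$ has no second component,
by (\ref{Phi}). Hence
\begin{equation}\label{asy}
e^{-kx}\Phi_*\to e_0\quad(x\to+\infty),\qquad
e^{-kx}\Phi_*\to A(k)e_0\quad(x\to-\infty),
\end{equation}
at the rate $e^{-2\kappa_1|x|}$, also for derivatives. Here $A$ is rational and
$A(\infty)=1$. The solution $\Phi_*(-k_n)$ decays at $+\infty$, so it is an
eigenfunction. Thus $A(-k_n)=A(-\bar k_n)=0$, and
\[
A=\prod_{n=1}^NA_n,\qquad
A_n(k)=\frac{(k+k_n)(k+\bar k_n)}{(k-k_n)(k-\bar k_n)},\qquad
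\eta_1^d=\re\bigl(d\,\psi_*(-k_n)\bigr).
\]
Finally, the residue of $\psi_*=e^{kx}-2y\rho_1$ at $k_n$ is
$\frac i2(y_{2n-1}+iy_{2n})$. Equivalently,
\begin{equation}\label{res0}
\operatorname*{Res}_{k=k_n}\psi_*
=\frac i{2c_n}\bigl(d_1\eta_1^{d_1}+d_2\eta_1^{d_2}\bigr)
\qquad\text{whenever }|d_1|=1,\ d_2=\pm id_1 .
\end{equation}

\section{Wave functions near an $N$-soliton}
In this section $t=0$. Fix an $N$-soliton and $\alpha>0$. We consider real data
$(u_0,v_0)\in H^4\times H^4$ for which
\[
\ep=\sup_xe^{\alpha|x|}\bigl(|u_0-u_*|+|v_0-v_*|\bigr)
\]
is small. Decreasing $\alpha$, we may assume $\alpha\le\kappa_1$. The constants
in $O(\ep)$ depend only on the $N$-soliton and on $\alpha$.

\medskip\noindent{\em Eigenvalues.}
The spatial problem is $\mathcal H\eta=\lambda\eta$, where
$\mathcal H(\eta_1,\eta_2)=(L_-\eta_2,-L_+\eta_1)$ acts in $L^2\times L^2$. This
operator is symmetric for $\langle\,,\rangle$. By the analytic Fredholm
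theorem its spectrum in $\re\lambda>0$ is discrete.

For the $N$-soliton the form (\ref{form}) is definite on the real eigenspace of
$\lambda_n$. So there are no Jordan chains, and the Riesz projection $\Pi_n$ has
rank two. The perturbation changes $\mathcal H$ and $\Pi_n$ by $O(\ep)$ in norm,
so the form stays definite on the real range of $\Pi_n$. Hence $\lambda_n$
turns into two {\em real} eigenvalues $\lambda_{n1}\ge\lambda_{n2}$, both
$\lambda_n+O(\ep)$. They have real eigenfunctions $\eta^{n1},\eta^{n2}$,
orthogonal for $\langle\,,\rangle$. Once normalized, these lie within $O(\ep)$
of the old eigenspace in $L^2$, and so in $H^2$ by the equation. We put
\begin{equation}\label{g}
\lambda_{nl}=2\kappa_{nl}^2,\qquad k_{nl}=(1+i)\kappa_{nl},\qquad
g=\max_n4\kappa_n(\lambda_{n1}-\lambda_{n2})=O(\ep).
\end{equation}

\medskip\noindent{\em Integral equations.}
For $S\subset\mathbb Z_4$ let $x_j=-\infty$ if $j\in S$, and $x_j=+\infty$
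otherwise. Define $\Phi^S(k)$ by
\begin{equation}\label{ie}
\Phi=e^{kx}e_0+K^S\Phi,\qquad
K^S\Phi=\sum_j\frac{e_j}{2i^jk}\int_x^{x_j}
e^{i^jk(x-x')}e_j^\top W\Phi(x')\,dx' .
\end{equation}
With $Y_j=\frac12e_j^\top\bigl(\Phi+\Phi_x/(i^jk)\bigr)$, this says that $\Phi$
solves (\ref{Phi}) and that $e^{-i^jkx}Y_j\to\delta_{j0}$ as $x\to x_j$.

Let $\gamma=\alpha/2$, and use continuous functions with the norm
$\sup e^{-\gamma|x|}|e^{-kx}\Phi|$. Call $S$ {\em admissible} at $k$ if
$|e^{(i^j-1)k(x-x')}|\le e^{\gamma|x-x'|/3}$ in all four integrals. In that case
\begin{equation}\label{Kb}
|e^{-kx}K^S\Phi|\le\frac{\rm const}{|k|}\,e^{\gamma|x|/3}\,\|\Phi\|\,
\sup e^{\alpha|x|}|W| .
\end{equation}
So $K^S$ is compact, by the Arzel\`a-Ascoli theorem. It is linear in $W$, and
$e^{-kx}K^Se^{kx}$ is holomorphic in $k$ inside the admissible set.

For $S=\emptyset$ and $S=\mathbb Z_4$ the operator is of Volterra type. A null
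vector of $1-K^S$ then vanishes near one end of the line, hence everywhere,
and $1-K^S$ is invertible. For $S=\emptyset$ the terms $j$ and $j+2$ combine
into kernels that are entire in $k$, so $k=0$ is allowed.

If $S'\subset S$ are both admissible, then
\begin{equation}\label{ch}
(K^S-K^{S'})\Phi=\sum_{j\in S\setminus S'}r_j(\Phi)\,e^{i^jkx}e_j,\qquad
r_j(\Phi)=-\frac1{2i^jk}\int e^{-i^jkx}e_j^\top W\Phi\,dx .
\end{equation}
For the $N$-soliton, (\ref{asy}) shows that $\Phi_*$ solves (\ref{ie}) for every
admissible $S\not\ni0$. For such $S$ the numbers $r_j(\Phi_*)$ in (\ref{ch})
therefore vanish.

Let $S(k)=\{j:\re i^jk<\re k\}$. This set is constant in each of the six
sectors cut out by
\[
\Sigma=\{\re k=0\}\cup\{\re k=\pm\im k\}.
\]
Take disjoint closed discs of a fixed radius $\delta\le\gamma/12$ about $0$ and
about the $4N$ points $i^jk_n$. Let $\Gamma$ consist of their boundary circles
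and the part of $\Sigma$ outside them. We define
\[
\Phi(k)=\begin{cases}\Phi^{S(k)}(k)&\text{outside the discs},\\
\Phi^{S(k_c)}(k)&\text{in the disc with centre }k_c .\end{cases}
\]
For $k_c=0,-k_n,-\bar k_n$ we have $S(k_c)=\emptyset$. In these discs $\Phi$ is
therefore holomorphic and equals $\Phi_*+O(\ep)$.

Next let $k$ lie in a closed sector with the open discs removed, and let $S$
be the set of that sector. All factors $e^{(i^j-1)k(x-x')}$ are then bounded by
$1$. For the $N$-soliton, write a null vector of $1-K^S$ as
$\sum_j\mu_j\sigma_1^j\Phi_*(i^jk)$. Its components $e^{-kx}Y_j$ are bounded on
the line, so (\ref{asy}) gives $\mu_j=0$ unless $\re i^jk=\re k$. For the
remaining $j$, the limit of $e^{-i^jkx}Y_j$ at $x_j$ is $\mu_j$ or
$\mu_jA(i^jk)$, so these $\mu_j$ vanish too. Thus $1-K^S$ is invertible. The
inverse is uniformly bounded, by continuity for bounded $k$ and by (\ref{Kb})
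for large $k$. For small $\ep$ it follows that $\Phi$ is holomorphic in these
regions, continuous up to their boundaries, and equal to $\Phi_*+O(\ep)$.

\medskip\noindent{\em Poles.}
Since $\Phi(\bar k)=\overline{\Phi(k)}$, it remains to treat the disc about
$k_n$, where $S=\{1,2\}$. For $j,j'\in\{0,3\}$ put
\[
H_j=(1-K^{\mathbb Z_4})^{-1}e^{i^jkx}e_j,\qquad
P_{j'j}(k)=\delta_{j'j}+r_{j'}(H_j).
\]
Both are holomorphic in the disc. By (\ref{ch}),
$(1-K^S)H_j=\sum_{j'}P_{j'j}e^{i^{j'}kx}e_{j'}$, and $\mu\mapsto\sum\mu_jH_j$ is
an isomorphism of $\ker P$ onto $\ker(1-K^S)$. Where $P$ is invertible,
$\Phi=\sum_jH_j(P^{-1})_{j0}$.

For the $N$-soliton, (\ref{asy}) gives $P=\diag(1/A(k),1/A(-ik))$. Hence for
small $\ep$ we have $\Phi=\Phi_*+O(\ep)$ on the circle, and by Rouch\'e's
theorem $\det P$ has exactly two zeros inside. The eigenfunction $\eta^{nl}$
decays like $e^{-\kappa_{nl}|x|}$, so it gives a null vector of $1-K^S$ at
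$k_{nl}$. If $k_{n1}\ne k_{n2}$, these points are the two zeros and both are
simple. If $k_{n1}=k_{n2}$, then $P$ vanishes there and $P/(k-k_{n1})$ is
invertible. In both cases the poles are simple and their residues are
eigenfunctions. The principal part of $\psi$ in the disc thus has the form
\begin{equation}\label{pp}
\sum_{l=1,2}\frac{\beta_{nl}\,\eta_1^{nl}}{k-k_{nl}} .
\end{equation}
As $\eta^{nl}$ decays at $+\infty$, we can normalize it by
\begin{equation}\label{d}
\eta_1^{nl}=\re\bigl(d_{nl}\,\psi(-k_{nl})\bigr),\qquad|d_{nl}|=1 .
\end{equation}
Comparing Cauchy data at $x=0$, we find $\eta^{nl}=\eta^{d_{nl}}+O(\ep)$ in
$H^2$. Orthogonality and (\ref{form}) then give the first of the relations
\begin{equation}\label{db}
d_{n2}=\pm id_{n1}+O(\ep),\qquad\beta_{nl}=\frac{i\,d_{nl}}{2c_n}+O(\ep).
\end{equation}
For the second, integrate $\psi=\psi_*+O(\ep)$ over the circle for $0\le x\le1$
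and use (\ref{res0}). The functions $\eta_1^d$ and $\eta_1^{id}$ are independent
on $[0,1]$, uniformly in $|d|=1$, so the coefficients can be compared.

\medskip\noindent{\em Jumps.}
On the two sides of an arc of $\Gamma$ we have used sets $S'\subset S$. On
$\Sigma$ we have $S'=S(k)$, and $S\setminus S'$ is the single index $j\neq0$
with $\re i^jk=\re k$. On the circle about $k_c$ we have $S'=S(k_c)$ and
\begin{equation}\label{tie}
S\setminus S'=\{j:\ \re i^jk_c=\re k_c,\ \ \re i^jk<\re k\}.
\end{equation}
For $j\in S\setminus S'$, the set $S'-j$ is $S(i^jk)$ in the first case and
$S(i^jk_c)$ in the second. So $\Phi^{S'-j}(i^jk)$ is a boundary value of $\Phi$
at $i^jk\in\Gamma$. Since $\sigma_1$ commutes with $W$,
\[
(1-K^{S'})\,\sigma_1^j\Phi^{S'-j}(i^jk)=e^{i^jkx}e_j ,
\]
and this function has finite norm at $k$ by (\ref{Kb}). Now (\ref{ch}) gives
\begin{equation}\label{jump}
\psi^S(k)-\psi^{S'}(k)=\sum_{j\in S\setminus S'}r_j(k)\,\psi^{S'-j}(i^jk),
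\qquad r_j(k)=r_j(\Phi^S)=O(\ep/|k|).
\end{equation}
The bound holds because $r_j$ vanishes for the $N$-soliton. Altogether we have

\begin{proposition}\label{p3}
For small $\ep$, the function $\psi$ is meromorphic off $\Gamma$, has continuous
boundary values, and satisfies $\psi(\bar k)=\overline{\psi(k)}$. Its only poles
are $k_{nl}$ and $\bar k_{nl}$, described by (\ref{pp})--(\ref{db}). Its jumps
are given by (\ref{jump}).
\end{proposition}

\section{Blow-up from splitting of eigenvalues}
Let $(u,v)\in C([0,T];H^4\times H^4)$ be a real solution of (\ref{hs}) with the
data of section 4. It is a classical solution. So (\ref{psi}) is a compatible
first order system for $(\psi,\psi_x,L_+\psi,(L_+\psi)_x)$, with coefficients
polynomial in $k^4$. We use it to continue $\psi$ and $\eta^{nl}_1$ to
$0\le t\le T$. The analyticity and the linear relations in Proposition
\ref{p3} persist, with the same constants $r_j,d_{nl},\beta_{nl}$. Put
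$\chi=e^{-\theta(k)}\psi$.

\medskip\noindent{\em Large $k$.}
First, $W(\cdot,t)\in L^1$. Indeed, for $\ell\ge1$ the weight
$\varrho=(1+x^2)^{1/2}(1+x^2/\ell^2)^{-1/2}$ has first and second derivatives
bounded uniformly in $\ell$. Integration by parts gives
$|\int\varrho^2ff_{xxx}|\le{\rm const}\,\|\varrho f\|_2\|f\|_{H^2}$. The
nonlinear terms contribute at most
${\rm const}\,\|(u_x,v_x)\|_\infty\|\varrho(u,v)\|_2^2$ to the time derivative of
$\|\varrho(u,v)\|_2^2$. Gronwall's inequality and the limit $\ell\to\infty$ give
$xu,xv\in L^2$, which proves the claim.

Now let $k\notin\Sigma$ lie outside the discs. At $t=0$ the vector
$e^{-\theta}(Y_0,\dots,Y_3)$ is bounded in $x$ and tends to $(1,0,0,0)$ at
$+\infty$. It solves a linear equation in $t$ whose matrix is bounded and
tends to $2k^3\diag(i^{3j}-1)$ as $x\to+\infty$, uniformly on $[0,T]$. Hence it
keeps both properties. They imply (\ref{ie}) for $e^{-2k^3t}\Phi$, with
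$S=S(k)$ and the potential $W(\cdot,t)$. Estimating that equation in the norm
$\sup|e^{-kx}\,\cdot\,|$, we find $\chi=1+O(1/k)$ as $k\to\infty$, for each
fixed $(x,t)$.

\medskip\noindent{\em Reduction to the poles.}
In the jump of $\chi$, the coefficient $r_j$ is multiplied by
$e^{\theta(i^jk)-\theta(k)}$. With $p=k-i^jk$,
\[
\theta(k)-\theta(i^jk)=\begin{cases}px-p^3t,&j=1,3,\\
px+\frac12p^3t,&j=2.\end{cases}
\]
We claim that the real part is nonnegative for $x\ge\kappa_1^2t\ge0$. On
$\Sigma$ it is zero, as $p$ is imaginary. On the circles $\re p>0$ by
(\ref{tie}). On the circle about $0$ the real part is at least
$(x-6\delta^2t)\re p$. On the other circles $j$ is odd and $p$ lies within
$2\delta$ of some $\pm2i\kappa_n$, so $\re p^3<0$. This proves the claim, and
the jump coefficients of $\chi$ are $O(\ep)$ in
$L^2(\Gamma)\cap L^\infty(\Gamma)$.

Define
\begin{gather*}
z_{nl}=\beta_{nl}e^{-\theta(k_{nl})}\eta_1^{nl},\qquad
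\omega_{nl}=d_{nl}e^{-\theta(k_{nl})},\qquad Z=\sum|z_{nl}|,\\
\tilde R(k)=1+\sum_{n,l}\Bigl(\frac{z_{nl}}{k-k_{nl}}
+\frac{\bar z_{nl}}{k-\bar k_{nl}}\Bigr).
\end{gather*}
The function $\chi-\tilde R$ has no poles and is $O(1/k)$. It is therefore the
Cauchy integral of the jump $\chi_+-\chi_-$, and its boundary values lie in
$L^2(\Gamma)$. The Cauchy boundary operators are bounded on $L^2(\Gamma)$,
since $\Gamma$ is a finite union of segments, rays and circles. Hence
\[
\sum_\pm\|\chi_\pm-\tilde R\|_2\le{\rm const}\,\|\chi_+-\chi_-\|_2
\le{\rm const}\,\ep\Bigl(1+Z+\sum_\pm\|\chi_\pm-\tilde R\|_2\Bigr).
\]
For small $\ep$ the last sum is absorbed, and the Cauchy integral gives
$\chi(-k_{nl})=\tilde R(-k_{nl})+O(\ep)(1+Z)$. Let $R$ be $\tilde R$ with each
$k_{nl}$ replaced by $k_n$. By (\ref{d}) we have
$\eta_1^{nl}=\re(\omega_{nl}\chi(-k_{nl}))$. Together with (\ref{db}), this
proves

\begin{proposition}\label{p4}
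For small $\ep$, the continuous functions $z_{nl}(x,t)$ satisfy
\begin{equation}\label{sys}
z_{nl}=\frac{i+O(\ep)}{2c_n}\;\omega_{nl}
\re\Bigl[\omega_{nl}\bigl(R(-k_n)+O(\ep)(1+Z)\bigr)\Bigr]
\end{equation}
for $0\le t\le T$ and $x\ge\kappa_1^2t$. The constants do not depend on $x$,
$t$, $T$ or the size of the solution.
\end{proposition}

For $\ep=0$ this is the Grammian system $yM=\eta_1$ of section 3. There
$\omega_{n1}$ and $\omega_{n2}$ stay perpendicular and of equal length. If the
eigenvalue splits, they drift apart, and we now show that (\ref{sys})
eventually has no continuous solution.

Let $\varphi_*\approx0.718$ be the root in $(0,\pi/2)$ of
\begin{equation}\label{star}
\cosh(\varphi_*/2)=\sqrt2\cos\varphi_* .
\end{equation}
Given $\varphi'>\varphi_*$, fix $\varphi$ with
$\varphi_*<\varphi<\min(\varphi',\pi/2)$. Suppose that there is a sequence of
data with $\ep\to0$ and $g>0$, whose solutions exist on $[0,\varphi'/g]$. We
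shall reach a contradiction. After passing to a subsequence, the maximum in
(\ref{g}) is attained at a fixed index $q$, and $d_{q2}/d_{q1}\to\pm i$. With
this sign, define
\[
\nu=\pm ie^{(i-1/2)\varphi},\qquad \mathcal A=\prod_{n>q}A_n,
\]
and choose $\omega$ with $(1+i)(1+\nu^2)\omega^2=-16c_q\kappa_q$.

\medskip\noindent{\em A path in the $(x,t)$-plane.}
We have
\[
\theta((1+i)\kappa)=\kappa(x-4\kappa^2t)+i\kappa(x+4\kappa^2t).
\]
By choosing a branch of the logarithm, we can thus solve
$\mathcal A(-k_q)\,\omega_{q1}=\sqrt r\,\omega$ for a continuous path
$(x(r),t(r))$, $\frac14\le r\le2$, on which
\[
t=\varphi/g+O(1),\qquad x=4\kappa_{q1}^2t+O(1).
\]
Since $g\to0$, we have $t\to\infty$, and Proposition \ref{p4} applies on the
path for all late terms of the sequence. There $\omega_{nl}\to0$ for $n<q$ and
$|\omega_{nl}|\to\infty$ for $n>q$. Moreover
\[
\frac{\omega_{n2}}{\omega_{n1}}=\frac{d_{n2}}{d_{n1}}
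\exp\Bigl((\kappa_{n1}-\kappa_{n2})\,t\,
\bigl[4(1+i)\kappa_q^2+12(i-1)\kappa_n^2+o(1)\bigr]\Bigr).
\]
By (\ref{g}), $16\kappa_n^2(\kappa_{n1}-\kappa_{n2})t\le\varphi+o(1)$, with
equality for $n=q$. Hence $\omega_{q2}/\omega_{q1}\to\nu$. For $n>q$ the
imaginary part of the exponent lies in $[0,\varphi+o(1)]$. As $\varphi<\pi/2$,
any limiting directions of $\omega_{n1}$ and $\omega_{n2}$ are then independent
over $\mathbb R$.

\medskip\noindent{\em The limiting system.}
Pick one point on each path. Along a subsequence, the parameters converge to
some $r$, the directions of the $\omega_{nl}$ converge, and
\[
\frac{(1,z_{nl})}{1+Z}\to(z_0,z^\infty_{nl}),\qquad
z_0+\sum|z^\infty_{nl}|=1,\qquad\frac R{1+Z}\to R^\infty .
\]
For $n<q$, (\ref{sys}) gives $z^\infty_{nl}=0$. For $n>q$, divide (\ref{sys}) by
$|\omega_{nl}|^2(1+Z)$. The independence of the two directions gives
$R^\infty(-k_n)=0$, and by conjugation $R^\infty(-\bar k_n)=0$. Consequently
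\[
R^\infty(k)=\mathcal A(k)\Bigl(z_0+\frac\xi{k-k_q}
+\frac{\bar\xi}{k-\bar k_q}\Bigr)
\]
for some $\xi\in\mathbb C$. Put
\begin{equation}\label{X}
X=\frac{R^\infty(-k_q)}{\mathcal A(-k_q)}
=z_0-\frac\xi{2k_q}-\frac{\bar\xi}{2\kappa_q}.
\end{equation}
We add the two equations (\ref{sys}) with $n=q$ and use
$\mathcal A(k)\mathcal A(-k)=1$. The result is
\begin{equation}\label{xi}
\xi=2i\kappa_q(UX+V\bar X),
\end{equation}
where
\[
U=\frac{(1+\nu^2)\,r\omega^2}{8c_q\kappa_q}=-(1-i)r,\qquad
V=\frac{(1+|\nu|^2)\,r|\omega|^2}{8c_q\kappa_q}=2hr .
\]
The real constant $h$ defined here satisfies
\[
h^2=\frac{(1+|\nu|^2)^2}{2|1+\nu^2|^2}
=\frac{\cosh^2(\varphi/2)}{2\bigl(\cosh^2(\varphi/2)-\cos^2\varphi\bigr)},
\]
so $\frac12<h^2<1$ because $\varphi_*<\varphi<\pi/2$.

We have $(z_0,X)\neq(0,0)$. Otherwise $\xi=0$ and $R^\infty=0$, so that
$z^\infty_{ql}=0$ by (\ref{sys}). For $n>q$ the numbers
$z^\infty_{n1},z^\infty_{n2}$ would have sum zero, while by (\ref{sys}) they lie
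on two different real lines. They would vanish as well, contrary to the
normalization.

Equations (\ref{X}) and (\ref{xi}) combine into the real-linear equation
\begin{equation}\label{mod}
\mathcal MX:=\Bigl(1+\frac{1+i}2U-iV\Bigr)X
+\Bigl(\frac{1+i}2V-i\bar U\Bigr)\bar X=z_0 .
\end{equation}
The determinant of $\mathcal M$, and its adjugate applied to $1$, are
\begin{align*}
\Delta(r)&=1+\re\bigl((1+i)U\bigr)+\tfrac12(V^2-|U|^2)=1-2r+(2h^2-1)r^2,\\
\Xi(r)&=1+\tfrac{1+i}2\bar U-\tfrac{1-i}2V=1-hr-i(1-h)r .
\end{align*}
Thus $\Delta X=z_0\Xi$ and $\mathcal M\Xi=\Delta$. The polynomial $\Delta$ has a
simple zero at $r_0=1/(1+\sqrt{2-2h^2})\in(\frac12,1)$. Since
$\Xi_0=\Xi(r_0)\ne0$, the kernel of $\mathcal M$ at $r_0$ is $\mathbb R\,\Xi_0$.

\medskip\noindent{\em The contradiction.}
Choose a small interval $[r_-,r_+]$ around $r_0$, on which
$\re(\bar\Xi_0\Xi)>0$ and $\Delta$ has no other zero. On each path consider the
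continuous real function
\[
F(r)=\re\bigl(\bar\Xi_0\,R(-k_q)/\mathcal A(-k_q)\bigr).
\]
At $r_\pm$ every limit has $z_0>0$ and $X=z_0\Xi/\Delta$. So for all late terms
of the sequence $F(r_\pm)$ has the sign of $\Delta(r_\pm)$, and $F$ has a zero
in $(r_-,r_+)$. Take a limit at these zeros. It satisfies
$\re(\bar\Xi_0X)=0$, so $\Delta X=z_0\Xi$ forces $z_0=0$. Then $X$ is a nonzero
null vector of $\mathcal M$. Hence $r=r_0$ and $X\in\mathbb R\,\Xi_0$, which
contradicts $\re(\bar\Xi_0X)=0$.

By the local theory of \cite{yz} quoted in the introduction, the data have a
maximal $H^4$ solution, and its norm tends to infinity if its lifespan $T_*$
is finite. We have therefore proved our main result.

\medskip\noindent
{\bf Theorem} {\it Fix an $N$-soliton of (\ref{hs}), a number $\alpha>0$, and
$\varphi'>\varphi_*$ with $\varphi_*$ as in (\ref{star}). There is $\ep_0>0$ with
the following property. Let the real data $(u_0,v_0)\in H^4\times H^4$ satisfy
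\[
\sup_xe^{\alpha|x|}\bigl(|u_0(x)-u_*(x,0)|+|v_0(x)-v_*(x,0)|\bigr)<\ep_0,
\]
and let the splitting $g$ in (\ref{g}) be positive. Then (\ref{hs}) has no real
solution in $C([0,\varphi'/g];H^4\times H^4)$ with these data. In particular
$T_*\le\varphi'/g$, and $\|(u,v)(t)\|_{H^4}\to\infty$ as $t\to T_*$.}

\medskip
It remains to see when $g>0$. Take data $(u_*,v_*)+s(f_1,f_2)$. By first order
perturbation theory, the two eigenvalues near $\lambda_n$ are
$\lambda_n+s\mu_{1,2}+O(s^2)$. Here $\mu_{1,2}$ are the eigenvalues of the form
\[
Q(\eta)=\int\bigl((f_1-f_2)\eta_2^2-(f_1+f_2)\eta_1^2\bigr)dx
\]
relative to $\langle\eta,\eta\rangle$ on the plane of the $\eta^d$. For
$f_1=f_2=\eta_1^d\eta_1^{id}$ with $d\neq0$, the off-diagonal entry of $Q$ in the
orthogonal basis $\eta^d,\eta^{id}$ is $-2\int(\eta_1^d\eta_1^{id})^2dx$. It is
nonzero because both factors are analytic and nonzero, so $\mu_1\ne\mu_2$.
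Therefore
\[
(\lambda_{n1}-\lambda_{n2})^2
=2\operatorname{tr}\bigl((\mathcal H\Pi_n)^2\bigr)
-\bigl(\operatorname{tr}\mathcal H\Pi_n\bigr)^2
\]
is a nonzero real analytic function on the convex set $\ep<\ep_0$, and its
zero set is closed and nowhere dense.

For the soliton (\ref{one}) everything is explicit. Substitution in
(\ref{Phi}) confirms that
\[
\Phi_*=\frac{e^{kx}}{k^2-mk+m^2/2}
\begin{pmatrix}k^2-mk\tanh mx+m^2/2\\-v_*/2\end{pmatrix}.
\]
Setting $k=-k_1=-(1+i)m/2$, we get
\[
\eta_1^d+i\eta_2^d=\tfrac12\sech mx\,
\bigl(d\,e^{\bar k_1x}-\bar d\,e^{i\pi/4}e^{-\bar k_1x}\bigr),\qquad
\langle\eta^d,\eta^d\rangle=-\frac{|d|^2}{\sqrt2\,m}.
\]
Hence $Q(\eta^d)={\rm const}\,|d|^2-\frac{\sqrt2}4\re(d^2e^{-i\pi/4}\mathcal I)$,
where
\begin{equation}\label{I}
\mathcal I=\int e^{-imx}\sech mx\,
\bigl[(1+i\tanh mx)f_1-\sqrt2\,f_2\sech mx\bigr]dx .
\end{equation}
This gives $|\mu_1-\mu_2|=m|\mathcal I|$ and $g=2m^2|s\mathcal I|+O(s^2)$. For
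$(f_1,f_2)=(u_*,v_*)$, the formula $\int e^{-ix}\sech^3x\,dx=\pi/\cosh(\pi/2)$
yields $\mathcal I=2\pi m/(3\cosh(\pi/2))$. Thus we have

\medskip\noindent
{\bf Corollary} {\it (i) For every $N$-soliton, the data with $g>0$, all of
which blow up, form an open dense subset of the neighbourhood in the Theorem.
The topology is that of the $H^4$ norm plus the weighted supremum norm.

(ii) Let $f_1,f_2\in H^4$ be real and exponentially decaying, with
$\mathcal I\ne0$ in (\ref{I}). If $s(f_1,f_2)$ is added to the initial value of
(\ref{one}), the solution blows up for all small $s\ne0$, and
\[
\limsup_{s\to0}\,|s|\,T_*\le\frac{\varphi_*}{2m^2|\mathcal I|}.
\]
For the initial value of (\ref{one}) multiplied by $1+s$, the right side is
$3\varphi_*\cosh(\pi/2)/(4\pi m^3)\approx0.43/m^3$.}

\section{Conclusions}
The binary DT gives regular $N$-solitons of the HS-KdV system because it
inserts each eigenvalue twice, along two perpendicular directions. The same
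finite linear system controls every nearby solution. When an eigenvalue
splits, the two directions turn against each other and the system degenerates
after a finite time. Up to an exponential factor, the determinant of
(\ref{mod}) is the Leble-Ustinov denominator $\cosh+d\cos$, with
$d^2=\cosh^2(\varphi/2)/\cos^2\varphi-1$. The constant $\varphi_*$ is the value of
$\varphi$ at which $|d|$ reaches $1$.

Some condition such as $g>0$ is necessary, since $N$-solitons with nearby
parameters exist for all time. Our argument bounds the lifespan only from
above, and it does not give the position or the rate of the first singularity.
It also leaves open which perturbations with $g=0$ yield global solutions.

\begin{thebibliography}{99}
\bibitem{hs} Hirota R and Satsuma J 1981 {\em Phys. Lett. A} {\bf 85} 407.
\bibitem{df} Dodd R and Fordy A P 1982 {\em Phys. Lett. A} {\bf 89} 168.
\bibitem{ta} Tam H W, Ma W X, Hu X B and Wang D L 2000 {\em J. Phys. Soc.
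Japan} {\bf 69} 45.
\bibitem{wgz} Wu J P, Geng X G and Zhang X L 2009 {\em Chin. Phys. Lett.}
{\bf 26} 020202.
\bibitem{lu} Leble S B and Ustinov N V 1993 {\em J. Phys. A: Math. Gen.}
{\bf 26} 5007.
\bibitem{hl} Hu H C and Liu Q P 2002 New Darboux transformation for
Hirota-Satsuma coupled KdV system, arXiv:nlin/0204018.
\bibitem{xlw} Xue L, Liu Q P and Wang D 2016 {\em J. Math. Phys.} {\bf 57}
083506.
\bibitem{hkl} Halim A A, Kshevetskii S P and Leble S B 2002 On numerical
integration of coupled Korteweg-de Vries system, arXiv:math/0211453.
\bibitem{bz} Bogdanov L V and Zakharov V E 2002 {\em Physica D} {\bf 165} 137.
\bibitem{yz} Yang X and Zhang B Y 2018 Local well-posedness of the coupled
KdV-KdV systems on $\mathbb R$, arXiv:1812.08261.
\bibitem{de} Deiga R 2026 Sharp local well-posedness for the Hirota-Satsuma
system, arXiv:2605.06503.
\bibitem{an} Angulo Pava J 2005 {\em Differential Integral Equations} {\bf 18}
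611.
\bibitem{bc} Beals R and Coifman R R 1984 {\em Commun. Pure Appl. Math.}
{\bf 37} 39.
\bibitem{zh} Zhou X 1989 {\em Commun. Pure Appl. Math.} {\bf 42} 895.
\bibitem{gt} Grunert K and Teschl G 2008 Long-time asymptotics for the
Korteweg-de Vries equation via nonlinear steepest descent, arXiv:0807.5041.
\bibitem{ni} Nimmo J J C 1995 in {\em Nonlinear Evolution Equations and
Dynamical Systems, NEEDS '94}, edited by V G Makhankov, A R Bishop and
D D Holm (World Scientific).
\end{thebibliography}
\end{document}
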